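\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZBbb}{\mathbb Z}
\newcommand{\QBbb}{\mathbb Q}
\newcommand{\CBbb}{\mathbb C}
\newcommand{\PBbb}{\mathbb P}
\newcommand{\GBbb}{\mathbb G}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\nr}{\mathrm{nr}}
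\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[The Shafarevich conjecture for moduli of bundles]{The Shafarevich conjecture for moduli spaces of vector bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a number field, a finite set $S$ of its primes, a genus $g\geq 3$ and a rank $r\geq 2$. We show that only finitely many varieties with good reduction outside $S$ are geometrically isomorphic to a moduli space of stable rank $r$ bundles, with fixed determinant of degree prime to $r$, on a curve of genus $g$. The statement becomes false if good reduction is weakened to unramified cohomology.
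\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the arithmetic of the Fano manifolds $\SU_C(r,\Lambda)$. They parametrize stable bundles of rank $r\geq 2$ and determinant $\Lambda$ on a curve $C$, where $d=\deg\Lambda$ is always taken prime to $r$. We establish the Shafarevich finiteness property for these varieties and all their twisted forms. We begin with the background of the problem.

\paragraph{\bf The Shafarevich conjecture}
Let $K$ be a number field and $S$ a finite set of primes of $K$. A smooth projective $K$-variety has \emph{good reduction} at a prime $v$ if its base change to $K_v$ is the generic fiber of a smooth proper scheme over the integers of $K_v$. No further condition is put on the model. Shafarevich conjectured, and Faltings \cite{Faltings} proved, that there are only finitely many curves of given genus $g\geq2$ with good reduction outside $S$. The same holds for principally polarized abelian varieties of given dimension. The corresponding assertion for another class of varieties is known as the Shafarevich conjecture for that class.

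For Fano varieties it is true for some classes and false for others. It was proved for del Pezzo surfaces by Scholl \cite{Scholl}. Javanpeykar and Loughran treated flag varieties \cite{JL1}, complete intersections of Hodge level at most one \cite{JL2}, and several families of threefolds \cite{JL3}. Ito--Kanemitsu--Takamatsu--Tanaka studied Mukai varieties of genus $7$ \cite{IKTT1} and threefolds of genus $12$ with infinite automorphism group \cite{IKTT2}. In several of these results the special fiber is required to be of the same type as the generic fiber.

\paragraph{\bf Twisted moduli spaces}
We say that a variety $X$ over a field $K$ of characteristic zero is \emph{of type $(g,r)$} if $X_{\ov K}$ is isomorphic to some $\SU_C(r,\Lambda)$, where $C$ is a curve of genus $g$ over $\ov K$. Moduli spaces of bundles twisted by a Brauer class give examples, which are of interest for the period--index problem. Torelli theorems for them were recently obtained by Ghosh--Gong--Lieblich \cite{GGL}. This leads to the following.

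\medskip

{\bf Question}. \emph{Does the Shafarevich conjecture hold for varieties of type $(g,r)$?}

\medskip

A variety of type $(2,2)$ is geometrically an intersection of two quadrics in $\PBbb^5$ \cite{Newstead}, and such intersections are among the varieties considered in \cite{JL2,JL3}. We know of no earlier result for another pair $(g,r)$. We prove:

\medskip

{\bf Main Theorem}. \emph{Let $K$ be a number field, $S$ a finite set of primes of $K$, and let $g\geq 3$, $r\geq 2$. Up to $K$-isomorphism, there are only finitely many varieties of type $(g,r)$ over $K$ with good reduction outside $S$.}

\medskip

\paragraph{\bf The difficulty with twists}
The third cohomology of $\SU_C(r,\Lambda)$ is the first cohomology of $C$, so Faltings' theorem controls the curve. The real problem is to control the twists of a given moduli space.

Two methods are commonly used for such a step. The first needs the automorphism group to act faithfully on cohomology. The second needs isomorphisms between generic fibers to extend to the models. For special fibers that are not ruled, this is the theorem of Matsusaka--Mumford \cite{MM}; see \cite[Sec.\ 6]{FLTZ} for its use in the hyperk\"ahler case.

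Neither method is available here. The moduli spaces are uniruled. Moreover, the group $J[r]$ of $r$-torsion points of the Jacobian acts on them by tensor product, and this action is \emph{trivial on cohomology} by a theorem of Harder--Narasimhan \cite{HN}. Nevertheless, good reduction detects the ramification of a twist by $J[r]$.

\begin{theorem}\label{thm:local}
Let $K$ be a finite extension of $\QBbb_p$, and let $C/K$ be a curve of genus $g\geq2$ with good reduction and Jacobian $J$. Let $M=\SU_C(r,\Lambda)$, where $\Lambda\in\Pic(C)$ and $p\nmid r$. For $\tau\in H^1(K,J[r])$, let $M^\tau$ be the corresponding twist of $M$. The following are equivalent:
\begin{enumerate}
\item $M^\tau$ has good reduction;
\item $\tau$ is unramified;
\item $M^\tau\cong \SU_C(r,\Lambda')$ for a line bundle $\Lambda'$ on $C$ of the same degree as $\Lambda$.
\end{enumerate}
\end{theorem}

\paragraph{\bf Main Ideas}
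The implication (1)$\Rightarrow$(2) rests on three observations.
\begin{itemize}
\item A finite field has cohomological dimension one. Hence, if $X$ has good reduction, every Galois invariant cohomology class of $X_{\ov K}$ comes from $X$. A $p$-adic field has cohomological dimension two, so this is a genuine condition, and the Galois modules alone do not record it.
\item There is a projective bundle over $J$, parametrizing extensions, which maps $J[r]$-equivariantly to $M$. It carries an invariant class on $M$ to a divisor class on $J$ that is, modulo $r$, a unit multiple of the principal polarization.
\item Such a divisor class cannot descend to a ramified twist of $J$ by $J[r]$.
\end{itemize}

The extensions in the second step go back to Ramanan \cite{Ramanan}. The twist of $J$ plays the role of the intermediate Jacobian torsors used in rationality questions by Hassett--Tschinkel \cite{HT} and Benoist--Wittenberg \cite{BW}. For rank two and hyperelliptic curves, a closely related torsor appears in \cite{GGL}.

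The Shafarevich conjecture is often proved in a stronger, cohomological form, in which only the $\ell$-adic cohomology is assumed unramified (see for instance \cite[Sec.\ 3.3]{IKTT1}). That form fails in the present case.

\begin{corollary}\label{cor:cohomological}
Let $C$ be a curve of genus $g\geq3$ over a number field $K$, with $J[r]$ constant, and let $M=\SU_C(r,\Lambda)$ with $\Lambda\in\Pic(C)$. There are infinitely many pairwise nonisomorphic $K$-forms $X$ of $M$ such that
$$H^*(X_{\ov K},\ZBbb_\ell)\cong H^*(M_{\ov K},\ZBbb_\ell)$$
as graded rings with Galois action, for all $\ell$. For any finite $S$, only finitely many of them have good reduction outside $S$.
\end{corollary}

\paragraph{\bf What remains}
The hypothesis $g\geq3$ is used only to quote the description of automorphisms in \cite{KP}. We do not prove the Main Theorem in genus two, although Theorem \ref{thm:local} holds there. Also, we show that good reduction of a variety of type $(g,r)$ forces good reduction of the associated Jacobian. We do not decide whether it forces good reduction of the curve itself, and the proof does not need this.

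\paragraph{\bf Organization}
Section \ref{sec:forms} attaches a curve over $K$ to each variety of type $(g,r)$. The correspondence with the Jacobian is constructed in Section \ref{sec:correspondence}, where the central computation is Proposition \ref{prop:class}. Section \ref{sec:twists} gives a general criterion for a twist to be unramified and deduces Theorem \ref{thm:local}. The Main Theorem is proved in Section \ref{sec:proof}. Two lemmas on line bundles over $p$-adic fields are placed in the appendix.

Curves are smooth, projective and geometrically connected. We write $\Gamma_K=\Gal(\ov K/K)$ and $\ov V=V_{\ov K}$. Suppose a finite commutative $K$-group $G$ acts on a projective $K$-variety $V$, and $\tau:\Gamma_K\to G(\ov K)$ is a continuous cocycle. Then $V^\tau$ denotes the $K$-form of $V$ on whose geometric points $\gamma\in\Gamma_K$ acts by $v\mapsto\tau(\gamma)\cdot\gamma(v)$. Twisting is functorial for $G$-equivariant morphisms. Cohomology with finite or $\ell$-adic coefficients is \'etale cohomology.

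\section{Forms of the moduli space}\label{sec:forms}

\subsection{Geometry over an algebraically closed field}

In this subsection the ground field is algebraically closed of characteristic zero. The following results are stated over $\CBbb$ in the literature, and they carry over by the Lefschetz principle.

\begin{theorem}\label{thm:known}
Let $C$ have genus $g\geq2$, and let $M=\SU_C(r,\Lambda)$.
\begin{enumerate}
\item {\rm(\cite{Ramanan})} $M$ is a smooth Fano variety with $\Pic(M)\cong\ZBbb$. There is a Poincar\'e bundle $\Ucal$ on $C\times M$, unique up to a line bundle from $M$.
\item {\rm(\cite{NR1})} The following map is an isomorphism:
$$\psi:H^1(C,\QBbb_\ell(1))\lra H^3(M,\QBbb_\ell(2)),\qquad \alpha\longmapsto p_{M*}\bigl(c_2(\Ucal)\cup p_C^*\alpha\bigr).$$
\item {\rm(\cite{NR2,HN,AB})} The group $J[r]$ acts faithfully on $M$, and trivially on $H^*(M,\QBbb_\ell)$. The groups $H^i(M,\ZBbb_\ell)$ are torsion free.
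\item {\rm(\cite{NR1,KP})} Let $g\geq3$. If $M\cong\SU_{C'}(r,\Lambda')$ with $\deg\Lambda'=\deg\Lambda$, then $C\cong C'$.
\item {\rm(\cite{KP})} Let $g\geq3$. Every automorphism of $M$ has the form $E\mapsto\sigma_*E\otimes\mu$, with $\sigma\in\Aut(C)$ and $\mu\in\Pic^0(C)$.
\end{enumerate}
\end{theorem}

The list in \cite{KP} also includes duals when $r\mid 2d$. In the coprime case this means $r=2$, and then $E^\vee\cong E\otimes\Lambda^{-1}$ gives nothing new. Note that (5) shows $\Aut(M)$ to be finite.

\begin{definition}
Let $\deg\Lambda=\deg\Lambda'$. An isomorphism $\SU_C(r,\Lambda)\to\SU_{C'}(r,\Lambda')$ is \emph{standard} if it has the form $E\mapsto\sigma_*E\otimes\mu$ for an isomorphism $\sigma:C\to C'$ and some $\mu\in\Pic^0(C')$. We then say that it \emph{lies over} $\sigma$.
\end{definition}

\begin{lemma}\label{lem:standard}
Let $g\geq3$ and $\deg\Lambda=\deg\Lambda'$. Every isomorphism $\phi:\SU_C(r,\Lambda)\to\SU_{C'}(r,\Lambda')$ is standard, and it determines the pair $(\sigma,\mu)$. Moreover, $\phi^*\circ\psi'=\psi\circ\sigma^*$.
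\end{lemma}

\begin{proof}
By Theorem \ref{thm:known} (4) and the divisibility of $\Pic^0(C')$, there is at least one standard isomorphism. By (5), all isomorphisms are then standard.

We have $(\sigma\times\phi)^*\Ucal'\cong\Ucal\otimes\sigma^*\mu\otimes\Ncal$ for a line bundle $\Ncal$ on $M=\SU_C(r,\Lambda)$. The cohomology class of $\mu$ is zero, so
$$(\sigma\times\phi)^*c_2(\Ucal')=c_2(\Ucal)+(r-1)\,c_1(\Ucal)\,c_1(\Ncal)+\tbinom r2\, c_1(\Ncal)^2 .$$
Since $H^1(M,\QBbb_\ell)=0$, the last two terms have no K\"unneth component in $H^1(C)\otimes H^3(M)$. This gives $\phi^*\circ\psi'=\psi\circ\sigma^*$.

Thus $\phi$ determines the action of $\sigma$ on $H^1$, and hence $\sigma$. It determines $\mu$ because $J[r]$ acts faithfully.
\end{proof}

\subsection{The curve attached to a form}

\begin{proposition}\label{prop:curve}
Let $X$ be of type $(g,r)$ over a field $K$ of characteristic zero, with $g\geq3$. There are a curve $C/K$ of genus $g$, with Jacobian $J$, and an integer $0<d<r$ prime to $r$, with the following properties.
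\begin{enumerate}
\item $H^3(\ov X,\QBbb_\ell(2))\cong H^1(\ov C,\QBbb_\ell(1))$ as $\Gamma_K$-modules, for every $\ell$.
\item If $L/K$ is finite and $\Lambda$ is a line bundle of degree $d$ on $C_L$, then $X_L\cong\SU_{C_L}(r,\Lambda)^\tau$ for some $\tau\in H^1(L,J[r])$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix an identification $\ov X=\SU_{C_0}(r,\Lambda_0)$ over $\ov K$. After tensoring by a line bundle, we may assume that $d=\deg\Lambda_0$ lies between $0$ and $r$.

The conjugate of $\SU_{C_0}(r,\Lambda_0)$ by $\gamma\in\Gamma_K$ is $\SU_{{}^\gamma C_0}(r,{}^\gamma\Lambda_0)$. The $K$-structure of $X$ is therefore a collection of isomorphisms
$$\phi_\gamma:\SU_{{}^\gamma C_0}(r,{}^\gamma\Lambda_0)\lra\SU_{C_0}(r,\Lambda_0),\qquad \phi_{\gamma\delta}=\phi_\gamma\circ{}^\gamma\phi_\delta .$$
By Lemma \ref{lem:standard}, $\phi_\gamma$ lies over a unique $\sigma_\gamma:{}^\gamma C_0\to C_0$. Uniqueness gives $\sigma_{\gamma\delta}=\sigma_\gamma\circ{}^\gamma\sigma_\delta$. This descent datum is continuous, because $C_0$, $\Lambda_0$ and the chosen identification are all defined over a finite extension of $K$. Since $C_0$ is projective, it descends to a curve $C/K$. The last assertion of Lemma \ref{lem:standard} says that $\psi$ is $\Gamma_K$-equivariant, which proves (1).

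For (2), tensor by an $r$-th root of $\Lambda\otimes\Lambda_0^{-1}$ to arrange that $\Lambda_0=\Lambda$ over $\ov K$. This does not change the $\sigma_\gamma$. For $\gamma\in\Gamma_L$, the descent data of $X_L$ and of $\SU_{C_L}(r,\Lambda)$ now both lie over $\sigma_\gamma$. They differ by an automorphism lying over the identity, that is, by an element $\tau(\gamma)\in J[r](\ov K)$.
\end{proof}

\section{A correspondence with the Jacobian}\label{sec:correspondence}

In this section $C$ is a curve of genus $g\geq2$ over a field $K$ of characteristic zero, $\Lambda\in\Pic(C)$, and $M=\SU_C(r,\Lambda)$. We put $G=J[r]$. It acts on $M$ by tensor product and on $J$ by translation.

\subsection{A family of extensions}

Let $r_1,d_1$ be the integers with $r_1d-rd_1=1$ and $0<r_1<r$. Put $r_2=r-r_1$ and $d_2=d-d_1$. Then $r_1d_2-r_2d_1=1$, and both $r_i$ are prime to $r$. We work under the following hypothesis, which always holds after a finite extension of $K$.
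\begin{itemize}
\item[$(*)$] There are a point $x_0\in C(K)$ and geometrically stable bundles $E_1,E_2$ on $C$, of ranks $r_i$ and degrees $d_i$, with $\det E_1\otimes\det E_2\cong\Lambda$.
\end{itemize}

The next lemma is due to Ramanan \cite{Ramanan}. We recall the short proof.

\begin{lemma}\label{lem:stable}
Let $F_1,F_2$ be stable bundles on $\ov C$ of ranks $r_i$ and degrees $d_i$. The middle term of any nonsplit extension $0\to F_1\to E\to F_2\to0$ is stable.
\end{lemma}

\begin{proof}
For a bundle $F$, set $\delta(F)=d\rank F-r\deg F$. Then $\delta(F_1)=1$ and $\delta(F_2)=-1$. Let $F\subset E$ be a nonzero proper subbundle. Put $F'=F\cap F_1$, and let $F''$ be the image of $F$ in $F_2$. By stability, $\delta(F')\geq0$ with equality only for $F'=0$, and $\delta(F'')\geq-1$ with equality only for $F''=F_2$. The two equalities cannot both hold, since the extension does not split. Hence $\delta(F)\geq0$. Finally $\delta(F)\neq0$, because $d$ is prime to $r$.
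\end{proof}

Choose an integer $m$ with $mr_2\equiv1\pmod r$, and set
$$a_1=mr_2,\qquad a_2=-mr_1,\qquad e_i=r_ia_i^2,\qquad e=e_1+e_2 .$$
Then
\begin{equation}\label{eqn:exact}
r_1a_1+r_2a_2=0,\qquad a_1-a_2=mr,
\end{equation}
and modulo $r$ we have
\begin{equation}\label{eqn:congruences}
a_1\equiv a_2\equiv1,\qquad e_1\equiv r_1,\qquad e_2\equiv-r_1,\qquad e\equiv0 .
\end{equation}

Let $\Pcal$ be the Poincar\'e line bundle on $C\times J$ that is trivial along $\{x_0\}\times J$. Let $q:C\times J\to J$ be the projection, and put $\Ecal_i=E_i\otimes\Pcal^{a_i}$. The slope of $E_1$ is smaller than that of $E_2$, so $\Hom(E_2,E_1\otimes\xi)=0$ for every $\xi\in J$. Consequently
$$\Wcal_0:=R^1q_*\bigl(E_2^\vee\otimes E_1\otimes\Pcal^{m}\bigr)$$
is locally free of rank $N+1$, where $N=r_1r_2(g-1)\geq1$. Since $(\id\times[r])^*\Pcal\cong\Pcal^r$, it follows from \eqref{eqn:exact} that
$$\Wcal:=R^1q_*(\Ecal_2^\vee\otimes\Ecal_1)\cong[r]^*\Wcal_0 .$$

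Let $\pi:P\to J$ be the bundle of lines in $\Wcal$. It is pulled back by $[r]$, so the translation action of $G$ lifts to $P$. On $C\times P$ there is the universal extension
\begin{equation}\label{eqn:extension}
0\lra\Ecal_1\otimes\Ocal_P(1)\lra\Ecal\lra\Ecal_2\lra0 .
\end{equation}
Its members are stable by Lemma \ref{lem:stable}, and they have determinant $\Lambda$ by \eqref{eqn:exact}. We obtain $K$-morphisms
\begin{equation}\label{eqn:correspondence}
J\xleftarrow{\ \pi\ }P\xrightarrow{\ f\ }M .
\end{equation}

\begin{lemma}\label{lem:equivariant}
Both maps in \eqref{eqn:correspondence} are $G$-equivariant.
\end{lemma}

\begin{proof}
For $\pi$ this holds by construction. A geometric point of $P$ is a pair $(\xi,[\epsilon])$ with $0\neq\epsilon\in H^1(E_2^\vee\otimes E_1\otimes\xi^{mr})$. An element $\eta\in G$ sends it to $(\xi\otimes\eta,[\epsilon])$. By \eqref{eqn:congruences},
$$E_i\otimes(\xi\otimes\eta)^{a_i}\cong E_i\otimes\xi^{a_i}\otimes\eta\qquad(i=1,2).$$
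So the new extension is the old one tensored by $\eta$.
\end{proof}

\subsection{Invariant classes}

Fix a Poincar\'e bundle $\Ucal$ on $\ov C\times\ov M$. Let $\Ucal_0$ be its restriction to $\{x_0\}\times\ov M$, and let $R=Rp_{M*}\Ucal$, a perfect complex on $\ov M$ of rank $\chi=d+r(1-g)$.

\begin{lemma}\label{lem:invariant}
The Chern classes of $\Ucal_0$ and of $R$ in $H^{2i}(\ov M,\ZBbb_\ell(i))$ are fixed by $\Gamma_K$ and by $G(\ov K)$.
\end{lemma}

\begin{proof}
The statement for $G$ follows from Theorem \ref{thm:known} (3). For $\gamma\in\Gamma_K$, the conjugate ${}^\gamma\Ucal$ is another Poincar\'e bundle, so it is $\Ucal\otimes\Ncal$ with $\Ncal\in\Pic(\ov M)$. The group $\Gamma_K$ preserves the ample generator of $\Pic(\ov M)\cong\ZBbb$, and hence it fixes $\det\Ucal_0$. Thus $\Ncal^r$ is trivial, so $\Ncal$ is trivial and ${}^\gamma\Ucal\cong\Ucal$.
\end{proof}

Let $\theta\in\NS(\ov J)$ be the principal polarization. The following is the geometric input of the paper.

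\begin{proposition}\label{prop:class}
There is a class $\zeta\in CH^{N+1}(\ov M)$, given by an integral polynomial in $c_1(\Ucal_0)$, $c_1(R)$ and $c_2(R)$, such that
$$\pi_*f^*\zeta\equiv r_1\theta\pmod r$$
in $H^2(\ov J,\ZBbb_\ell(1))$, for every prime $\ell$.
\end{proposition}

\begin{proof}
We compute in the $\ZBbb_\ell$-cohomology of $\ov P$, and omit Tate twists and the symbol $\pi^*$. All congruences are modulo $r$.

Write $(\id\times f)^*\Ucal\cong\Ecal\otimes\Ncal$ with $\Ncal\in\Pic(\ov P)$, and put
$$h=c_1(\Ocal_P(1)),\qquad v_2=c_1(\Ncal),\qquad v_1=v_2+h .$$
By Grothendieck--Riemann--Roch, the complex $R_i=Rq_*\Ecal_i$ has rank $\chi_i=d_i+r_i(1-g)$ and first Chern class $-e_i\theta$. From \eqref{eqn:extension} we get, in $K$-theory,
\begin{equation}\label{eqn:Ktheory}
f^*R=R_1\otimes\Ncal(1)+R_2\otimes\Ncal .
\end{equation}

\emph{Degree two.} We have
$$f^*c_1(\Ucal_0)=r_1v_1+r_2v_2,\qquad f^*c_1(R)=\chi_1v_1+\chi_2v_2-e\theta .$$
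Put $t=\chi\,c_1(\Ucal_0)-r\,c_1(R)$. Since $\chi r_1-r\chi_1=1$ and $\chi r_2-r\chi_2=-1$,
\begin{equation}\label{eqn:t}
f^*t=v_1-v_2+re\theta\equiv h .
\end{equation}
By \eqref{eqn:congruences} we also have $f^*c_1(R)\equiv\chi v_2+\chi_1h$. Choose an integer $\chi'$ with $\chi\chi'\equiv1$, and set
$$s_2=\chi'\bigl(c_1(R)-\chi_1t\bigr),\qquad s_1=s_2+t .$$
Then $f^*s_i\equiv v_i$ for $i=1,2$.

\emph{Degree four.} If $F$ is a perfect complex of rank $\rho\in\ZBbb$, and $\Lcal$ is a line bundle of class $v$, then
$$c_2(F\otimes\Lcal)=c_2(F)+(\rho-1)\,c_1(F)\,v+\tbinom\rho2v^2 .$$
Applying this and the Whitney formula to \eqref{eqn:Ktheory} gives
$$f^*c_2(R)=Q(v_1,v_2)+\theta\,(e_1v_1+e_2v_2)-e\,\theta\,(\chi_1v_1+\chi_2v_2)+w .$$
Here
$$Q(v_1,v_2)=\tbinom{\chi_1}2v_1^2+\chi_1\chi_2\,v_1v_2+\tbinom{\chi_2}2v_2^2$$
has integer coefficients, and $w=c_2(R_1)+c_2(R_2)+e_1e_2\theta^2$ is pulled back from $J$. Put $z=c_2(R)-Q(s_1,s_2)$. By \eqref{eqn:congruences},
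\begin{equation}\label{eqn:z}
f^*z\equiv r_1\theta\,(v_1-v_2)+w=r_1\theta h+w .
\end{equation}

Now take $\zeta=z\cdot t^{N-1}$. The fibers of $\pi$ are projective spaces of dimension $N$, so $\pi_*h^N=1$ and $\pi_*h^{N-1}=0$. The proposition follows from \eqref{eqn:t}, \eqref{eqn:z} and the projection formula.
\end{proof}

\begin{remark}
For $g=r=2$ we have $N=1$, and \eqref{eqn:correspondence} is a family of lines on an intersection of two quadrics. In that case the proposition reflects the classical fact that the lines meeting a given line form a theta divisor.
\end{remark}

\section{Twists with good reduction}\label{sec:twists}

In this section $K$ is a finite extension of $\QBbb_p$. Its ring of integers is $\Ocal$, its residue field is $\kappa$, its maximal unramified extension is $K^{\nr}$, and $I\subset\Gamma_K$ is the inertia group.

\subsection{Descent of cohomology classes}

\begin{lemma}\label{lem:descent}
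Let $X/K$ have good reduction, and let $n$ be prime to $p$. Then the restriction map
$$H^i(X,\mu_n^{\otimes j})\lra H^i(\ov X,\mu_n^{\otimes j})^{\Gamma_K}$$
is surjective for all $i$ and $j$.
\end{lemma}

\begin{proof}
Let $\Xcal/\Ocal$ be a smooth proper model. Omitting the coefficients, consider
$$H^i(\Xcal)\xrightarrow{\ \sim\ }H^i(\Xcal_\kappa)\lra H^i(\Xcal_{\ov\kappa})^{\Gamma_\kappa}\xrightarrow{\ \sim\ }H^i(\ov X)^{\Gamma_K}.$$
The outer maps are isomorphisms by the proper and smooth base change theorems. The middle map is onto by the Hochschild--Serre spectral sequence, as $\kappa$ has cohomological dimension one. The composite is restriction to $\ov X$, so it factors through $H^i(X)$.
\end{proof}

\subsection{A criterion for a twist to be unramified}

For an abelian variety $A$ and a class $\lambda\in\NS(\ov A)$, we write $\varphi_\lambda:\ov A\to\ov A^\vee$ for the associated homomorphism. If $\lambda$ is the class of $\Lcal$, then $\varphi_\lambda(a)=\varphi_\Lcal(a)=t_a^*\Lcal\otimes\Lcal^{-1}$. The restriction of $\varphi_\lambda$ to $A[\ell]$ depends only on the image of $\lambda$ in $H^2(\ov A,\mu_\ell)$.

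\begin{proposition}\label{prop:criterion}
Let $A/K$ be an abelian variety with good reduction, let $p\nmid r$, and let $G=A[r]$ act on $A$ by translation. Consider $G$-equivariant morphisms of smooth projective $K$-varieties
$$A\xleftarrow{\ \pi\ }P\xrightarrow{\ f\ }V,$$
with $\pi$ smooth of relative dimension $N$. Suppose that $\zeta\in CH^{N+1}(\ov V)$ satisfies the following for every prime $\ell\mid r$:
\begin{enumerate}
\item the class of $\zeta$ in $H^{2N+2}(\ov V,\ZBbb_\ell(N+1))$ is fixed by $\Gamma_K$ and by $G(\ov K)$;
\item for $\lambda=\pi_*f^*\zeta$, the map $\varphi_\lambda$ is injective on $A[\ell]$.
\end{enumerate}
Let $\tau:\Gamma_K\to G(\ov K)$ be a cocycle such that $V^\tau$ has good reduction. Then $\tau$ vanishes on $I$.
\end{proposition}

\begin{proof}
Fix a prime $\ell\mid r$. Twisting gives $K$-morphisms
$$A^\tau\xleftarrow{\ \pi^\tau\ }P^\tau\xrightarrow{\ f^\tau\ }V^\tau,$$
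which become $\pi$ and $f$ over $\ov K$. By (1), the class of $\zeta$ is invariant for the twisted Galois action. By Lemma \ref{lem:descent}, for each $n\geq1$ its reduction modulo $\ell^n$ comes from a class
$$\zeta_n\in H^{2N+2}\bigl(V^\tau,\mu_{\ell^n}^{\otimes(N+1)}\bigr).$$
The Gysin map of $\pi^\tau$ commutes with extension of the ground field. Therefore
$$\pi^\tau_*(f^\tau)^*\zeta_n\in H^2(A^\tau,\mu_{\ell^n})$$
restricts to $\lambda$ over $\ov K$.

Lemma \ref{lem:picard} now provides $\Lcal\in\Pic(\ov A)$ which is invariant for the twisted action and has the same image as $\lambda$ in $H^2(\ov A,\mu_\ell)$. By (2), $\varphi_\Lcal$ is injective on $A[\ell]$, and hence on all $\ell$-primary torsion.

Invariance of $\Lcal$ means that
\begin{equation}\label{eqn:invariance}
\Lcal\cong t_{-\tau(\gamma)}^*\bigl({}^\gamma\Lcal\bigr)\qquad(\gamma\in\Gamma_K),
\end{equation}
where ${}^\gamma\Lcal$ is the ordinary conjugate. Translations act trivially on $\NS(\ov A)$, so the N\'eron--Severi class of $\Lcal$ is also fixed by the ordinary action. By Lemma \ref{lem:represent}, we can write $\Lcal=\Lcal_0\otimes\alpha$ with $\Lcal_0\in\Pic(A)$ and $\alpha\in A^\vee(\ov K)$. In additive notation, \eqref{eqn:invariance} becomes
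\begin{equation}\label{eqn:coboundary}
\varphi_\Lcal(\tau(\gamma))=\gamma\alpha-\alpha .
\end{equation}

The left side is killed by $r$, so $r\alpha\in A^\vee(K)$. Multiplication by $r$ is finite \'etale on the abelian scheme extending $A^\vee$. It follows that $\alpha\in A^\vee(K^{\nr})$. For $\gamma\in I$, equation \eqref{eqn:coboundary} then gives $\varphi_\Lcal(\tau(\gamma))=0$, so the $\ell$-primary part of $\tau(\gamma)$ is zero. This holds for every $\ell\mid r$, and hence $\tau(\gamma)=0$.
\end{proof}

\begin{remark}
The argument is arithmetic in an essential way. Over $\CBbb((t))$, which has cohomological dimension one, the conclusion of Lemma \ref{lem:descent} holds for every variety and carries no information.
\end{remark}

\subsection{Proof of Theorem \ref{thm:local}}

Let $\Ccal/\Ocal$ be the smooth model of $C$. Then $J$ has good reduction.

(1)$\Rightarrow$(2). We may replace $K$ by a finite unramified extension, since this preserves (1) and does not change $I$. We first check that $(*)$ can be arranged in this way.

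A rational point exists after such an extension by Hensel's lemma. Next, choose stable bundles of ranks $r_i$ and degrees $d_i$ on the geometric special fiber. After a further unramified extension they are defined over $\kappa$. Deformations of bundles on a curve are unobstructed, so they lift to $\Ccal$ by Grothendieck's existence theorem. Their generic fibers $E_1,E_2$ are geometrically stable, because stability is an open condition. Finally, $J(K^{\nr})$ is $r$-divisible. After one more unramified extension, we may therefore tensor both $E_i$ by an $r$-th root of $\Lambda\otimes(\det E_1\otimes\det E_2)^{-1}$. This gives $(*)$.

Now apply Proposition \ref{prop:criterion} to the diagram \eqref{eqn:correspondence}, which is equivariant by Lemma \ref{lem:equivariant}, and to the class $\zeta$ of Proposition \ref{prop:class}. Its first hypothesis holds by Lemma \ref{lem:invariant}. For the second, $\varphi_\lambda$ agrees with $r_1\varphi_\theta$ on $J[\ell]$. This map is injective, since $\theta$ is principal and $r_1$ is prime to $r$. Hence $\tau$ is unramified.

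(2)$\Rightarrow$(3). We have $H^1(K^{\nr}/K,J(K^{\nr}))=0$ by \cite[Prop.\ I.3.8]{MilneADT}. So an unramified class $\tau$ lies in the image of the Kummer map. Thus we may take $\tau(\gamma)=\gamma\mu-\mu$, with $\mu\in J(\ov K)$ and $\nu=r\mu\in J(K)$. The special fiber of $\Ccal$ has a zero-cycle of degree one, and so does $C$. Hence $\nu$ is represented by a line bundle on $C$. The map $E\mapsto E\otimes\mu$ is then a $K$-isomorphism $M^\tau\to\SU_C(r,\Lambda\otimes\nu)$.

(3)$\Rightarrow$(1). The line bundle $\Lambda'$ extends to the regular scheme $\Ccal$. The relative moduli space of semistable bundles of rank $r$ with this determinant is projective over $\Ocal$ \cite{Langer}. It is smooth, because all these bundles are stable and their deformations with fixed determinant are unobstructed. \qed

\section{Finiteness over number fields}\label{sec:proof}

We use Faltings' theorem in the following form \cite[Satz 6]{Faltings}: over a number field, there are finitely many isomorphism classes of principally polarized abelian varieties of given dimension with good reduction outside a given finite set of primes.

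\begin{proof}[Proof of the Main Theorem]
Let $X/K$ be of type $(g,r)$ with good reduction outside $S$. Let $(C,d)$ be as in Proposition \ref{prop:curve}.

\emph{Step 1: the curve.} Let $v\notin S$, and choose $\ell$ prime to $v$. The module $H^3(\ov X,\QBbb_\ell)$ is unramified at $v$ by smooth proper base change. By Proposition \ref{prop:curve} (1), so is $H^1(\ov C,\QBbb_\ell)$. The criterion of N\'eron--Ogg--Shafarevich \cite[Thm.\ 1]{ST} shows that $J$ has good reduction at $v$.

By Faltings' theorem, there are finitely many possibilities for $(J,\theta)$ over $K$. This pair determines $C$ over $K$ by the Torelli theorem \cite[Cor.\ 12.2]{MilneJac}. We may therefore fix $C$ and $d$, and bound the number of $X$ that give rise to them.

\emph{Step 2: the twist.} Choose a finite Galois extension $L/K$ over which $C$ has a rational point $x_0$ and $J[r]$ is constant. Put $M=\SU_{C_L}(r,\Ocal(dx_0))$. Let $S'$ consist of the primes of $L$ that lie above $S$, divide $r$, or are of bad reduction for $C_L$. None of $L$, $M$, $S'$ depends on $X$.

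By Proposition \ref{prop:curve} (2), $X_L\cong M^\tau$ for a continuous homomorphism $\tau:\Gamma_L\to J[r](L)$. At each prime $w\notin S'$, the variety $M^\tau$ has good reduction. Theorem \ref{thm:local}, applied over $L_w$, shows that $\tau$ is unramified at $w$. Thus $\tau$ factors through an extension of $L$ of degree at most $r^{2g}$ that is unramified outside $S'$. By the Hermite--Minkowski theorem there are finitely many such $\tau$. So there are finitely many possibilities for $X_L$.

\emph{Step 3: back to $K$.} The $K$-varieties that become isomorphic to a given $X$ over $L$ are classified by $H^1(\Gal(L/K),\Aut(X_L))$ \cite[Ch.\ III, \S1]{Serre}. This set is finite, because both groups are finite. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cohomological}]
Consider the twists $M^\tau$ for continuous homomorphisms $\tau:\Gamma_K\to J[r](K)$. By Theorem \ref{thm:known} (3), they all have the same $\ZBbb_\ell$-cohomology ring as $M$, with the same Galois action.

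Cyclic extensions of $K$ of degree dividing $r$ can be ramified at arbitrarily large primes. We can therefore choose inductively homomorphisms $\tau_1,\tau_2,\dots$ and primes $v_1,v_2,\dots$ such that $\tau_j$ is ramified at $v_j$, while $\tau_1,\dots,\tau_{j-1}$ are not. We may also take the $v_j$ prime to $r$ and of good reduction for $C$. By Theorem \ref{thm:local}, $M^{\tau_j}$ does not have good reduction at $v_j$, whereas $M^{\tau_i}$ does for $i<j$. These twists are thus pairwise nonisomorphic. The last assertion is a case of the Main Theorem.
\end{proof}

\appendix

\section{Line bundles on abelian torsors over $p$-adic fields}

We keep the notation of Section \ref{sec:twists}. Both lemmas are of a standard nature, and proofs are included for the reader's convenience.

\begin{lemma}\label{lem:picard}
Let $Y$ be a torsor under an abelian variety $A/K$, let $\ell\neq p$ be a prime, and let $\lambda\in\NS(\ov Y)$. Suppose that for every $n\geq1$ the image of $\lambda$ in $H^2(\ov Y,\mu_{\ell^n})$ comes from $H^2(Y,\mu_{\ell^n})$. Then there is $\Lcal\in\Pic(\ov Y)^{\Gamma_K}$ with the same image as $\lambda$ in $H^2(\ov Y,\mu_\ell)$.
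\end{lemma}

\begin{proof}
We first claim that the $\ell$-primary part of $H^1(K,\Pic\ov Y)$ is finite. There is an exact sequence
$$H^1(K,A^\vee)\lra H^1(K,\Pic\ov Y)\lra H^1(K,\NS\ov Y).$$
The group on the right is finite, since $\NS(\ov Y)$ is a lattice on which $\Gamma_K$ acts through a finite quotient. The group on the left is Pontryagin dual to $A(K)$, by Tate duality \cite[Cor.\ I.3.4]{MilneADT}. Its $\ell$-primary part is finite, because $A(K)$ has a pro-$p$ subgroup of finite index. This proves the claim. Let $\ell^c$ annihilate the $\ell$-primary part of $H^1(K,\Pic\ov Y)$.

Let $D$ and $D_n$ be the truncations in degrees $\geq1$ of $R\Gamma(\ov Y,\GBbb_m)$ and $R\Gamma(\ov Y,\mu_{\ell^n})$, viewed as complexes of discrete $\Gamma_K$-modules. The lowest cohomology group of $D$ is $\Pic(\ov Y)$, in degree one. Hence $H^1(K,D)=\Pic(\ov Y)^{\Gamma_K}$, and there is an exact sequence
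\begin{equation}\label{eqn:lowdegree}
0\lra H^1(K,\Pic\ov Y)\lra H^2(K,D)\lra H^2(\ov Y,\GBbb_m).
\end{equation}
The group $H^0(\ov Y,\GBbb_m)=\ov K^{\times}$ is divisible. So the Kummer sequence still gives a distinguished triangle $D_1\to D\xrightarrow{\ell}D$ after truncation, and we get an exact sequence
\begin{equation}\label{eqn:kummer}
\Pic(\ov Y)^{\Gamma_K}\lra H^2(K,D_1)\lra H^2(K,D).
\end{equation}

Choose a class in $H^2(Y,\mu_{\ell^{c+1}})$ restricting to $\lambda$. Let $y\in H^2(K,D_{c+1})$ and $\beta\in H^2(K,D)$ be its images. The element $\beta$ is killed by $\ell^{c+1}$. It vanishes in $H^2(\ov Y,\GBbb_m)$, since $\lambda$ is the class of a line bundle. By \eqref{eqn:lowdegree} and the choice of $c$, we get $\ell^c\beta=0$.

The $\ell^c$-th power map $\mu_{\ell^{c+1}}\to\mu_\ell$ sends $y$ to a class $y'\in H^2(K,D_1)$. The image of $y'$ in $H^2(K,D)$ is $\ell^c\beta=0$. By \eqref{eqn:kummer}, $y'$ comes from some $\Lcal\in\Pic(\ov Y)^{\Gamma_K}$. Since $y'$ restricts to $\lambda$ in $H^2(\ov Y,\mu_\ell)$, this $\Lcal$ has the required property.
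\end{proof}

\begin{lemma}[cf.\ {\cite[Sec.\ 4]{PS}}]\label{lem:represent}
If the abelian variety $A/K$ has good reduction, then $\Pic(A)\to\NS(\ov A)^{\Gamma_K}$ is surjective.
\end{lemma}

\begin{proof}
Let $\Acal/\Ocal$ be the abelian scheme extending $A$, and let $\lambda\in\NS(\ov A)^{\Gamma_K}$. The homomorphism $\varphi_\lambda$ is defined over $K$. By the N\'eron mapping property it extends to $\varphi:\Acal\to\Acal^\vee$. Let $B\subset\Pic_{\Acal/\Ocal}$ be the subscheme of classes $\Lcal$ with $\varphi_\Lcal=\varphi$. It is a pseudo-torsor under $\Acal^\vee$.

The class $\lambda$ is represented by a line bundle over some finite extension $K'/K$. This bundle extends to the regular scheme $\Acal_{\Ocal_{K'}}$, and so gives a point of $B(\Ocal_{K'})$. Hence $B$ is a torsor under $\Acal^\vee$, and in particular it is smooth over $\Ocal$. By Lang's theorem and Hensel's lemma, $B(\Ocal)\neq\emptyset$. Since $A$ has a rational point, a $K$-point of $B$ is represented by a line bundle on $A$.
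\end{proof}

\end{document}
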